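# Smoothness and approximation of the invariant measure under the strong Feller property, with applications for jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for a dissipative Markov process generated by a smooth random flow, the strong Feller property alone forces every invariant probability measure to have a Schwartz density. No quantitative regularization is assumed, and the transition densities may belong to no $L^r$ with $r>1$. It follows that a scheme which converges in total variation at fixed times, however slowly, approximates the invariant measure in total variation with its full order. For jump equations of finite variation we obtain a Hörmander theorem for the invariant measure, and an algorithm with error $O(\gamma_n)$, under the sole condition on the small jumps that they have infinite activity. The same argument proves a conjecture of Benaïm and Tough on fast random switching.

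**Contents.** 1. Introduction. 2. The invariant measure and its approximation: abstract framework. 3. Convergence in total variation for BV functionals. 4. Application for jump equations. 5. Calculus on the jump times. 6. Proof of Theorems 4.1 and 4.2. 7. Application for fast random switching. 8. Appendix.

## 1 Introduction

This paper concerns two questions about the invariant measure $\nu$ of a Markov process: when it has a smooth density, and when a discretization scheme approximates it in total variation distance.

For elliptic diffusions with multiplicative noise, Pagès and Panloup [PP] proved the rate $\gamma_n^{1-\varepsilon}$ for the Euler scheme with decreasing steps $\gamma_n$. Bally and Qin [BQ] built an abstract framework giving the same rate and applied it to jump equations. See [CDSX] and [ABK] for Wasserstein distances. The framework of [BQ] asks the semigroup to map bounded functions into $C_b^k$ for every $k$, and asks a similar property of the scheme. Both are obtained by Malliavin calculus. This requires a smooth Lévy density and a more than logarithmic accumulation of small jumps.

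Some growth condition is unavoidable for regularity at finite times. We show that none is needed at equilibrium. The paper has an abstract part and two applications.

In Section 2 we consider a kernel $P(x,\cdot)=\mathcal L(\Phi(x))$. Here $\Phi$ is a smooth random map with invertible Jacobian, which satisfies moment bounds and is contracting at infinity. Our main result (**Theorem 2.1**) is

$$P\text{ is strong Feller}\quad\Longrightarrow\quad\text{every invariant probability measure has a density in }\mathcal S(\mathbb R^d).$$

Thus a qualitative property of order zero improves itself to regularity of every order. The reason is that a derivative of $fP$ is obtained from the derivatives of $f$ through weighted copies of $P$. These copies inherit the uniform absolute continuity of $P$, and two of them in succession destroy any oscillation.

The same improvement holds for approximation (**Theorem 2.3**). If a scheme of order $\alpha$ converges in total variation at fixed times, with no rate, then its distance to $\nu$ is $O(\gamma_n^\alpha)$. None of the regularization hypotheses of [BQ] is used.

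In Section 4 we deduce that every dissipative strong Feller jump-diffusion with regular coefficients and invertible jumps has Schwartz invariant densities (**Theorem 4.1**). We then turn to the equation of [BQ],

$$X_t=x+\int_0^tb(X_s)ds+\int_0^t\!\!\int_Ec(z,X_{s-})N(dz,ds),$$

where the intensity $\mu$ is now an arbitrary $\sigma$-finite measure and $c$ is only measurable in $z$. Under a bracket condition the invariant densities are smooth. If the process is also exponentially ergodic, a jump-adapted truncated Euler scheme satisfies (**Theorem 4.2**)

$$d_{TV}(\mathcal L(\overline X_{\Gamma_n}),\nu)\le C\gamma_n .$$

For analytic coefficients and independent scalar noises, the hypotheses reduce to Hörmander's condition and infinite activity (**Corollary 4.3**). Infinite activity cannot be dropped.

In Section 7 we treat vector fields switched by a fast Markov chain. Benaïm and Tough [BT1] proved that the stationary density is $C^k$ when the fields and their first brackets span. They conjectured that brackets of any order suffice. **Theorem 7.1** proves this.

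The closest earlier results are the following. Sato and Yamazato [SY] determined the regularity of the invariant law of a scalar Ornstein–Uhlenbeck process driven by a Lévy process. Kulik [K1] proved smoothness of the invariant density for additive noise and a non-degenerate drift, without growth conditions, and showed that transition densities may be irregular. Another approach to invariant measures of Lévy-driven equations is in [KMS]. Finite time results for multiplicative noise, such as [Pi] and [HPZ], assume polynomial growth of the small jumps. Benaïm and Tough [BT1, BT2] obtain regularity by splitting a kernel into a smoothing part and a small part. In our argument no part of the kernel has to be smoothing. We have not found the implication of Theorem 2.1 in the literature.

Several tools are borrowed:

- two-norm inequalities [ITM], and the perturbation of ergodic chains [SS];
- the two-step argument showing that a product of strong Feller kernels is continuous in total variation [R];
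- Davydov's theorem on convergence in variation [DLS], of which Lemma 3.1 is a BV version;
- the use of jump times [NS, K1, K2], and Bismut's zero-one argument [Bi].

Our proofs use compactness, so the constants are not explicit. The bracket criterion for jumps is proved only in finite variation, which is the setting of [BQ].

## 2 The invariant measure and its approximation: abstract framework

### 2.1 The Markov kernel and the invariant measure

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $|A|$ for the Lebesgue measure of $A$. Balls are closed. For $s,p\in\mathbb N$, let $W_p^s$ be the Sobolev space with norm

$$\|f\|_{s,p}=\sum_{|\beta|\le s}\int\langle x\rangle^p|\partial^\beta f(x)|dx .$$

Densities are identified with measures. For a signed measure $m$ we put $\|m\|_{0,p}=\int\langle x\rangle^p|m|(dx)$, so that $d_{TV}(m,m')=\|m-m'\|_{0,0}$. For a kernel $K$ we put $mK=\int m(dx)K(x,\cdot)$.

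Let $\Phi:\mathbb R^d\to\mathbb R^d$ be a random $C^\infty$ map whose Jacobian is almost surely invertible at every point. Let $P(x,\cdot)$ be the law of $\Phi(x)$. We use two hypotheses, each required for all $q\ge1$:

$$(F)\qquad\sup_x\mathbb E\big(|\partial^\beta\Phi(x)|^q+|\nabla\Phi(x)^{-1}|^q\big)<\infty\quad\text{for all }|\beta|\ge1,$$

$$(C_\lambda)\qquad(\mathbb E|\Phi(x)|^q)^{1/q}\le\lambda|x|+C_q .$$

Recall that $P$ is *strong Feller* if $P\varphi$ is continuous for every bounded Borel function $\varphi$.

**Theorem 2.1.** *Assume $(F)$, and $(C_\lambda)$ with $0<\lambda<1$. If $P$ is strong Feller, then every invariant probability measure of $P$ has a density in the Schwartz space $\mathcal S(\mathbb R^d)$.*

*Remark.* Invertibility is needed. If $\Phi(x)=\xi$ does not depend on $x$, the invariant measure is the law of $\xi$, which is arbitrary.

### 2.2 The regularization lemma

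Let $f,\varphi\in C_c^\infty$. In $\int(\partial^\beta\varphi)(\Phi(x))f(x)dx$ we write $(\nabla\varphi)\circ\Phi=(\nabla\Phi)^{-T}\nabla(\varphi\circ\Phi)$ and integrate by parts in $x$, $|\beta|$ times. Taking expectations gives

$$\partial^\beta(fP)=\sum_{|\beta'|\le|\beta|}(\partial^{\beta'}f)K_{\beta\beta'},\qquad K_{\beta\beta'}(x,A)=\mathbb E\big[M_{\beta\beta'}(x)1_A(\Phi(x))\big].\tag{2.1}$$

The weights $M_{\beta\beta'}$ are polynomials in $(\nabla\Phi)^{-1}$ and the derivatives of $\Phi$. The preimage of a null set under $\Phi$ is null, so the right side of (2.1) is absolutely continuous.

Let $K$ be any of these kernels with $|\beta|\le s$. Hölder's inequality gives

$$\int_A\langle y\rangle^p|K|(x,dy)\le a_s(\lambda|x|+C'_p)^p\,P(x,A)^{1/2},\tag{2.2}$$

where $a_s$ does not depend on $p$. Hence $f\mapsto fP$ is bounded on $W_p^s$, and (2.1) extends to this space.

**Lemma 2.2.** *Assume $(F)$, and $(C_\lambda)$ with $\lambda\le1$. Let $\mathcal M$ be a closed set with $P(x,\mathcal M)=1$ for $x\in\mathcal M$. Let $\varepsilon\in(0,1)$, and suppose that for every ball $B$ there is $\delta>0$ such that*

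$$x\in B\cap\mathcal M,\quad|A|\le\delta\quad\Longrightarrow\quad P(x,A)\le\varepsilon^2.\tag{2.3}$$

*Then for all $s,p$ and every ball $B$ there is $C$ such that*

$$\|fP^2\|_{s,p}\le c_{s,p}\,\varepsilon\|f\|_{s,p}+C\|f\|_{0,0}\tag{2.4}$$

*for all $f\in W_p^s$ supported in $B\cap\mathcal M$. The constant $c_{s,p}$ depends only on $s,p,d$ and the bounds in $(F)$ and $(C_\lambda)$.*

**Proof.** In this proof $c$ denotes constants with the dependence allowed for $c_{s,p}$. Consider functions $f_n$ supported in $B\cap\mathcal M$, with $\|f_n\|_{s,p}=1$ and $\|f_n\|_{0,0}\to0$. We show that, along a subsequence,

$$\limsup_n\|f_nP^2\|_{s,p}\le c\varepsilon.\tag{2.5}$$

This suffices. Indeed, if (2.4) failed with $c_{s,p}=2c$ for every $C$, we would obtain such a sequence with $\|f_nP^2\|_{s,p}>2c\varepsilon$.

**Step 1 (the first kernel removes concentration).** Fix $|\beta|\le s$ and let $u_n=\partial^\beta(f_nP)$. These functions vanish outside $\mathcal M$, satisfy $\|u_n\|_{0,p}\le c$, and tend to $0$ as distributions.

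Choose a ball $B'$ with $P(x,\mathbb R^d\setminus B')\le\varepsilon^2$ for $x\in B$. Choose $L$ such that $|\{|u_n|>L\}|\le\delta$ for all $n$. Put $u_n'=u_n1_{B'\cap\{|u_n|\le L\}}$. By (2.1), (2.2) and (2.3),

$$\|u_n-u_n'\|_{0,p}\le c\varepsilon .$$

Along a subsequence, $u_n'$ converges weakly-$*$ in $L^\infty(B'\cap\mathcal M)$ to some $u$. This $u$ is also the limit of $u'_n-u_n$ as a distribution, so $\|u\|_{0,p}\le c\varepsilon$. Setting $h_n=u_n'-u$, we obtain

$$u_n=h_n+r_n,\qquad\|r_n\|_{0,p}\le c\varepsilon,\qquad\|h_n\|_{0,p}\le c,\qquad|h_n|\le2L\,1_{B'\cap\mathcal M},$$

and $h_n\to0$ weakly-$*$. There are finitely many $\beta$, so one subsequence serves for all of them.

**Step 2 (the second kernel removes oscillation).** By (2.1), each derivative of $f_nP^2$ of order at most $s$ is a finite sum of terms $u_nK$. We have $\|r_nK\|_{0,p}\le c\varepsilon$.

Take a jointly measurable Lebesgue decomposition $K(x,dy)=k(x,y)dy+K^\perp(x,dy)$. For each $x$, the measure $K^\perp(x,\cdot)$ is carried by a null set. So (2.2) and (2.3) give $\|K^\perp(x,\cdot)\|_{0,p}\le c\varepsilon\langle x\rangle^p$ for $x\in\mathcal M$, and therefore $\|h_nK^\perp\|_{0,p}\le c\varepsilon$.

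The function $G(y)=\int_{B'}|k(x,y)|dx$ belongs to $W_p^0$. At every $y$ where $G$ is finite, $\int h_n(x)k(x,y)dx$ tends to $0$ and is bounded by $2LG(y)$. By dominated convergence, this last contribution tends to $0$ in $W_p^0$. This proves (2.5). $\square$

*Remark.* The lemma also holds on $\mathbb R^d\times I$, with $I$ finite, for transitions $(x,i)\mapsto(\Phi_i(x),\iota_i)$ in which the random label $\iota_i$ does not depend on $x$. One only multiplies the weights in (2.1) by the indicators $1_{\{\iota_i=j\}}$.

**Proof of Theorem 2.1.**

**Step 1.** If $|A|=0$, then $P1_A=0$ almost everywhere by Fubini's theorem, and hence everywhere by continuity. So all the measures $P(x,\cdot)$, and all invariant measures, are absolutely continuous.

Now let $|A_n|\le2^{-n}$. The continuous functions $P(\cdot,\bigcup_{k\ge n}A_k)$ decrease to $0$, and by Dini's theorem they do so uniformly on balls. Thus (2.3) holds with $\mathcal M=\mathbb R^d$ for every $\varepsilon$.

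**Step 2.** Fix $s$. Let $\chi_R=\chi(\cdot/R)$ with $R\ge1$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. The composition of two independent copies of $\Phi$ satisfies $(F)$ and $(C_{\lambda^2})$. We apply (2.1) and (2.2) to this composition. For $R$ large, depending on $p$, we get

$$\|((1-\chi_R)f)P^2\|_{s,p}\le a'_s\lambda^p\|f\|_{s,p},$$

with $a'_s$ independent of $p$. Take any $p$ with $a_s'\lambda^p\le1/4$ and fix such an $R$. Then apply Lemma 2.2 to $\chi_Rf$, with $\varepsilon$ small. We obtain

$$\|fP^2\|_{s,p}\le\tfrac12\|f\|_{s,p}+C\|f\|_{0,0},\qquad f\in W_p^s.\tag{2.6}$$

**Step 3.** Let $\nu$ be invariant, and let $f_k\in C_c^\infty$ be probability densities converging to $\nu$ in $L^1$. By invariance and by (2.6),

$$\|f_kP^{2n}-\nu\|_{0,0}\le\|f_k-\nu\|_{0,0},\qquad\|f_kP^{2n}\|_{s,p}\le2^{-n}\|f_k\|_{s,p}+2C .$$

Choosing $n=n(k)$ large, we see that $\nu$ is the $L^1$ limit of a bounded sequence of $W_p^s$. So its derivatives of order at most $s$ are measures with a finite moment of order $p$. This holds for every $s$ and all large $p$, and Sobolev's embedding gives $\nu\in\mathcal S$. $\square$

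### 2.3 The approximation scheme

Let $P_t(x,\cdot)=\mathcal L(X_t(x))$ be a Markov semigroup with an invariant probability measure $\nu$. We assume that $\Phi=X_1$ is a random map as in Section 2.1 and satisfies $(F)$.

Let $\overline P_\gamma$, $0<\gamma\le\gamma_0\le1$, be Markov kernels. For a finite sequence of steps $\mathcal P=(h_1,\dots,h_n)$ we put

$$\overline P_{\mathcal P}=\overline P_{h_1}\cdots\overline P_{h_n},\qquad T(\mathcal P)=\sum_ih_i,\qquad|\mathcal P|=\max_ih_i .$$

We denote by $|m|_*$ the supremum of $|\int\varphi\,dm|$ over the $1$-Lipschitz functions $\varphi$ bounded by $1$. The hypotheses are as follows.

- $(M)$ There is $a>0$ such that, for every $q$, the $L^q$ norm of $|y|$ is at most $e^{-at}|x|+C_q$ under $\delta_xP_t$, and under $\delta_x\overline P_{\mathcal P}$ with $t=T(\mathcal P)$.
- $(E)$ There are $\rho>0$, $p_0$ and $C$ such that $|\delta_xP_t-\nu|_*\le C\langle x\rangle^{p_0}e^{-\rho t}$.
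- $A(\alpha)$ For every $f\in\mathcal S$ and every $p$, $\|f\overline P_\gamma-fP_\gamma\|_{0,p}\le C_{f,p}\gamma^{1+\alpha}$.
- $(T)$ If $x_k\to x$, $|\mathcal P_k|\to0$ and $T(\mathcal P_k)\to T>0$, then $d_{TV}(\delta_{x_k}\overline P_{\mathcal P_k},\delta_xP_T)\to0$.

Here $\alpha>0$. Condition $(E)$ follows from the exponential Lipschitz property of [BQ]. Condition $(T)$ involves no rate.

For steps $\gamma_n\downarrow0$ we assume $\Gamma_n=\sum_{i\le n}\gamma_i\to\infty$, and we put $\overline\omega=\limsup_n(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2$.

**Theorem 2.3.** *Assume $(M)$, $(E)$, $A(\alpha)$ and $(T)$. Then $\nu\in\mathcal S$. If $\alpha\overline\omega<\rho$, then for every large $p$ there is $C$ such that, for all $x$ and $n$,*

$$\|\delta_x\overline P_{\gamma_1}\cdots\overline P_{\gamma_n}-\nu\|_{0,p}\le C\langle x\rangle^p\gamma_n^\alpha .$$

*For every small $\gamma$, the kernel $\overline P_\gamma$ has a unique invariant probability measure $\nu_\gamma$, and $\|\nu_\gamma-\nu\|_{0,p}\le C\gamma^\alpha$.*

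**Proof.**

**Step 1.** Let $(t_k,x_k)\to(t,x)$ with $t>0$. By $(T)$ we can choose $\mathcal P_k$ with $T(\mathcal P_k)=t_k$, $|\mathcal P_k|\le1/k$ and $d_{TV}(\delta_{x_k}\overline P_{\mathcal P_k},\delta_{x_k}P_{t_k})\le1/k$. A second use of $(T)$ gives $\delta_{x_k}P_{t_k}\to\delta_xP_t$ in total variation.

Thus $P_1$ is strong Feller, and $\nu\in\mathcal S$ by Theorem 2.1. By $(M)$ and the Cauchy–Schwarz inequality, these convergences also hold in every norm $\|\cdot\|_{0,p}$.

**Step 2.** Put $\eta=e^{-\rho}/2$ and take $p\ge p_0$ with $e^{-ap}<\eta$. Outside some ball $B$ we have $\|\delta_xP_1\|_{0,p}\le\eta\langle x\rangle^p$.

By Step 1 there are finitely many points $x_i$ and Lipschitz functions $\chi_i\ge0$ with three properties: $\sum\chi_i\le1$ everywhere, $\sum\chi_i=1$ on $B$, and $\|\delta_xP_1-\delta_{x_i}P_1\|_{0,p}\le\eta$ on the support of $\chi_i$. Then $\delta_xP_1-\sum_i\chi_i(x)\delta_{x_i}P_1$ has norm at most $\eta\langle x\rangle^p$ for every $x$. Hence

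$$\|mP_1\|_{0,p}\le\eta\|m\|_{0,p}+C|m|_* .\tag{2.7}$$

If $m$ has total mass zero, $(E)$ gives $|mP_t|_*\le Ce^{-\rho t}\|m\|_{0,p}$. Iterating (2.7), we obtain $\|mP_t\|_{0,p}\le C_1e^{-\rho t}\|m\|_{0,p}$.

**Step 3.** Fix $0<\rho'<\rho$, and choose $T\ge1$ with $(C_1+3)e^{-\rho T}\le e^{-\rho'(T+1)}$. There is $\gamma_*>0$ such that, whenever $|\mathcal P|\le\gamma_*$ and $T(\mathcal P)\in[T,T+1]$,

$$\|\delta_x\overline P_{\mathcal P}-\delta_xP_{T(\mathcal P)}\|_{0,p}\le3e^{-\rho T}\langle x\rangle^p\quad\text{for all }x .$$

Outside a large ball this follows from $(M)$, because $ap>\rho$. On the ball it follows from $(T)$, Step 1 and compactness.

Such a block therefore contracts measures of mass zero by the factor $e^{-\rho'(T+1)}$. Cutting a sequence of steps into blocks, and using $(M)$ for the last piece, we get

$$\|m\overline P_{\mathcal P}\|_{0,p}\le Ce^{-\rho'T(\mathcal P)}\|m\|_{0,p}\qquad\text{if }m(\mathbb R^d)=0\text{ and }|\mathcal P|\le\gamma_*.\tag{2.8}$$

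Finitely many larger steps only change $C$.

**Step 4.** We write

$$\delta_x\overline P_{\gamma_1}\cdots\overline P_{\gamma_n}-\nu=(\delta_x-\nu)\overline P_{\gamma_1}\cdots\overline P_{\gamma_n}+\sum_{i=1}^n(\nu\overline P_{\gamma_i}-\nu)\overline P_{\gamma_{i+1}}\cdots\overline P_{\gamma_n}.$$

Since $\nu\in\mathcal S$, condition $A(\alpha)$ applies to $f=\nu$. By (2.8), the norm of the right side is at most

$$C\langle x\rangle^pe^{-\rho'\Gamma_n}+C\sum_{i=1}^n\gamma_i^{1+\alpha}e^{-\rho'(\Gamma_n-\Gamma_i)}.$$

Choose $\rho'>\alpha\overline\omega$. The sum is then $O(\gamma_n^\alpha)$ by [BQ, Lemma 7.1]. Its first term shows that $e^{-\rho'\Gamma_n}=O(\gamma_n^\alpha)$ as well.

For a constant step, (2.8) shows that $\delta_x\overline P_\gamma^n$ converges to a limit $\nu_\gamma$ which does not depend on $x$. The same decomposition gives $\|\nu_\gamma-\nu\|_{0,p}\le C\gamma^{1+\alpha}\sum_ke^{-\rho'k\gamma}\le C'\gamma^\alpha$. $\square$

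## 3 Convergence in total variation for BV functionals

The following lemma takes the place of the integration by parts formulas of [BQ]. For $F\in BV$, we denote by $\nabla F$ the density of the absolutely continuous part of $DF$. Image measures are written $F_\#m$.

**Lemma 3.1.** *Let $Q\subset\mathbb R^n$ be an open cube and let $F_k,F\in BV(Q;\mathbb R^d)$ satisfy*

$$\|F_k-F\|_{L^1(Q)}+|D(F_k-F)|(Q)\to0 .$$

*Let $A=\{\operatorname{rank}\nabla F=d\}$. Then $(F_k)_\#(1_Adt)\to F_\#(1_Adt)$ in total variation.*

**Proof.** We use two standard facts ([EG, Sections 6.1 and 6.6], [AFP, Theorem 5.34]).

1. Outside a set of arbitrarily small measure, $F=G$ and $\nabla F=\nabla G$ for some $C^1$ map $G$.
2. A map whose $BV(Q)$ norm is at most $\eta^2$ coincides, outside a set of measure at most $C\eta$, with a map which is bounded by $C\eta$ and $C\eta$-Lipschitz.

We may therefore replace $F$ by $G$ and $F_k$ by $G+e_k$, where $e_k\to0$ in the bounded Lipschitz norm. We may also replace $A$ by a subset of $\{\operatorname{rank}\nabla G=d\}$.

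After a countable decomposition, we may suppose that $A$ lies in a ball on which $\Psi=(G,L)$ is a bi-Lipschitz diffeomorphism, for some coordinate projection $L:\mathbb R^n\to\mathbb R^{n-d}$. On this ball,

$$(G+e_k,L)=(\mathrm{id}+\tilde e_k)\circ\Psi,\qquad\tilde e_k=(e_k,0)\circ\Psi^{-1}.$$

We extend $\tilde e_k$ to $\mathbb R^n$ so that its bounded Lipschitz norm still tends to $0$.

For every $h\in L^1$ we have $(\mathrm{id}+\tilde e_k)_\#h\to h$ in $L^1$. This follows from the change of variables formula when $h\in C_c$, and by density in general. We apply it to the density $h$ of $\Psi_\#(1_Adt)$ and project onto the first $d$ coordinates. $\square$

## 4 Application for jump equations

### 4.1 Basic notations and the main equations

Let $(E,\mu)$ be a $\sigma$-finite measure space. Let $N$ be a Poisson point measure with intensity $\mu(dz)dt$, and $\widetilde N$ its compensated version. Let $W$ be an independent Brownian motion. We consider the jump-diffusion

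$$X_t=x+\int_0^tb(X_s)ds+\int_0^t\sigma(X_s)dW_s+\int_0^t\!\!\int_Ec(z,X_{s-})\widetilde N(dz,ds),\tag{4.1}$$

and the equation of finite variation

$$X_t=x+\int_0^tb(X_s)ds+\int_0^t\!\!\int_Ec(z,X_{s-})N(dz,ds).\tag{4.2}$$

The jump maps are $\theta_z(x)=x+c(z,x)$. For vector fields we write

$$[U,V]=\nabla V\,U-\nabla U\,V,\qquad\theta_z^*V=(\nabla\theta_z)^{-1}V\circ\theta_z,\qquad\Delta_z=\theta_z^*b-b .$$

A field $U\in C_b^\infty$ is called a *limit field* if, for every $\varepsilon>0$,

$$\mu\big\{z:\ \|c(z,\cdot)-rU\|_{C_b^1}<\varepsilon|r|\ \text{ for some }0<|r|<\varepsilon\big\}=\infty .$$

### 4.2 Hypotheses

**Hypothesis H1 (Regularity).** We have $\nabla b,\sigma\in C_b^\infty$. The function $c$ is measurable, and smooth in $x$. The matrix $I+\nabla_xc$ is invertible. For every $k$, the function

$$\bar c_k(z)=\sup_x\Big(\sum_{j\le k}|\nabla_x^jc(z,x)|+|\nabla_xc\,(I+\nabla_xc)^{-1}(z,x)|\Big)$$

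belongs to $L^q(\mu)$ for all $q\ge2$ in the case (4.1), and for all $q\ge1$ in the case (4.2). We write $\bar c=\bar c_2$.

**Hypothesis H2 (Dissipativity).** There are $\bar b>0$ and $C$ such that $x\cdot b(x)\le C-\bar b|x|^2$.

**Hypothesis H3 (Non-degeneracy, for (4.2)).** One of the following two conditions holds.

a) For all $x$ and all $\xi\ne0$, $\mu\{z:\xi\cdot\Delta_z(x)\ne0\}=\infty$.

b) At every $x$, the space $\mathbb R^d$ is spanned by the brackets $[U_1,[U_2,\dots,[U_n,b]\dots]]$ with $n\ge1$, where each $U_i$ is either $b$ or a limit field.

*Remark.* Condition a) is of the type used by Kulik [K2] for absolute continuity. Neither condition involves a derivative in $z$, a density of $\mu$, or a rate of accumulation of the small jumps.

**Theorem 4.1.** *Consider (4.1) under H1 and H2. If $P_t$ is strong Feller for some $t>0$, then invariant probability measures exist, and each has a density in $\mathcal S(\mathbb R^d)$.*

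### 4.3 The jump-adapted truncated Euler scheme

We now consider (4.2). Choose thresholds $r(\gamma)\in(0,1/2]$, tending to $0$ with $\gamma$, such that

$$\int_{\{\bar c\le r(\gamma)\}}\bar c\,d\mu\le\gamma .$$

During a step of length $\gamma$ we discard the jumps with $\bar c(z)\le r(\gamma)$. Finitely many jumps remain. Let $0<t_1<\dots<t_n<\gamma$ be their times, measured from the start of the step, and let $z_1,\dots,z_n$ be their marks.

With $g_h(x)=x+hb(x)$, one step of the scheme is the map

$$g_{\gamma-t_n}\circ\theta_{z_n}\circ g_{t_n-t_{n-1}}\circ\cdots\circ\theta_{z_1}\circ g_{t_1}.\tag{4.3}$$

It defines the kernel $\overline P_\gamma$. All steps are at most $\gamma_0$, a small constant which depends only on $b$. We denote by $\overline X_{\Gamma_n}$ the position after the steps $\gamma_1,\dots,\gamma_n$, starting from $x$.

**Theorem 4.2.** *Consider (4.2) under H1, H2 and H3.*

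*i) Invariant probability measures exist, and each has a density in $\mathcal S(\mathbb R^d)$.*

*ii) If $(E)$ holds and $\overline\omega<\rho$, there are $C$ and $p$ such that, for all $x$ and $n$,*

$$d_{TV}(\mathcal L(\overline X_{\Gamma_n}),\nu)\le C\langle x\rangle^p\gamma_n .$$

*Under $(E)$, the scheme with a small constant step satisfies $d_{TV}(\nu_\gamma,\nu)\le C\gamma$.*

The contraction hypothesis of [BQ] implies H2 and, by their Lemma 6.1, condition $(E)$.

**Corollary 4.3.** *Consider*

$$dX_t=b(X_t)dt+\sum_{j=1}^mV_j(X_{t-})dZ^j_t,$$

*where the $Z^j$ are independent scalar Lévy processes of finite variation, each equal to the sum of its jumps. Assume H1 and H2. Assume that $b$ and $V_j\in C_b^\infty$ are real analytic, and that the Lie algebra generated by $b,V_1,\dots,V_m$ spans $\mathbb R^d$ at every point. If every $Z^j$ has infinite activity, then the conclusions of Theorem 4.2 hold.*

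**Proof.** Each $V_j$ is a limit field, and Lemma 8.1 gives H3 b). $\square$

### 4.4 Some examples

**Example 1 (no regularization at finite times).** In dimension $2$, take

$$b(x)=(-3x_1+\sin x_2,\ -3x_2+\sin x_1),\qquad c(z,x)=(z,0),\qquad\mu=\sum_{k\ge1}\delta_{2^{-k^2}} .$$

The field $V=(1,0)$ is a limit field. Its first three iterated brackets with $b$ are $(-3,\cos x_1)$, $(0,-\sin x_1)$ and $(0,-\cos x_1)$, so H3 b) holds. Condition $(E)$ holds with $\rho=2$. Thus $\nu\in\mathcal S$, and the steps $\gamma_n=1/(n+n_0)$ give an error $O(1/n)$ in total variation.

On the other hand, with probability $e^{-kt}$ none of the $k$ largest jumps occurs before time $t$. By Markov's inequality, some ball of radius $C_t2^{-k^2}$ then has $P_t(x,\cdot)$-mass at least $e^{-kt}/2$. So the transition density belongs to no $L^r$ with $r>1$, at any time.

The scheme of [BQ] uses only the grid interval in which a jump falls. In this example its law is atomic, so it cannot converge in total variation. This is why (4.3) uses the exact jump times.

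**Example 2 (infinite activity is needed).** Let $dX=-Xdt+dZ$ in dimension $1$, with $\mu(\mathbb R)<\infty$. Then

$$|\hat\nu(\xi)|=\exp\Big(-\int_0^\infty\!\!\int(1-\cos(\xi ze^{-t}))\mu(dz)dt\Big)\ge C^{-1}\langle\xi\rangle^{-2\mu(\mathbb R)},$$

so $\nu\notin\mathcal S$. This happens even if the jumps have a smooth positive density. Hence a Doeblin condition cannot replace the strong Feller property in Theorem 2.1.

**Example 3 (diffusions beyond Hörmander's condition).** Take $c=0$ in (4.1). Suppose that the Malliavin matrix of $X_t(x)$ is almost surely invertible for each $x$. Then $P_t$ is strong Feller, by Davydov's theorem on the Wiener space [Bo, Section 9.6]. So Theorem 4.1 applies without any inverse moment of this matrix.

For instance, one may take $b_1(x)=-x_1$ and $\sigma=\operatorname{diag}(1,\psi(x_1))$, where $\psi$ vanishes only at $0$ and is arbitrarily flat there.

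## 5 Calculus on the jump times

In this section we consider (4.2) under H1 and H3.

### 5.1 Pathwise estimates

On a bounded time interval, the sum $\Sigma$ of $\bar c(z)$ over all jumps is almost surely finite. Let $\varphi_h$ be the flow of $b$.

The scheme, and the solution with finitely many jumps, are compositions of maps $g_h$, $\varphi_h$ and $\theta_z$. On a ball, such compositions and their first two derivatives are bounded in terms of $\Sigma$ and the length of the time interval. On a ball we also have

$$\|g_h-\varphi_h\|_{C^1}\le Ch^2,\qquad\|\theta_z-\mathrm{id}\|_{C^1}\le\bar c(z).$$

We replace the factors one at a time. This shows first that the flow $\Phi_{s,t}$ of (4.2) is the $C^1_{loc}$ limit of the flows with finitely many jumps. It shows next that

$$\|\overline\Phi_{s,t}-\Phi_{s,t}\|_{C^1(B)}\le C(B,\Sigma)\Big(|\mathcal P|+\sum_{\text{discarded jumps}}\bar c(z)\Big).\tag{5.1}$$

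Here $\overline\Phi_{s,t}$ is the scheme between two *nodes* $s\le t$, a node being a grid point or a retained jump time. The right side tends to $0$ with $|\mathcal P|$.

### 5.2 Non-degeneracy

Let $J_t=\nabla X_t(x)$. Let $S_t$ be the span of the vectors $J_{s-}^{-1}\Delta_z(X_{s-})$, where $(s,z)$ runs over the jumps with $s\le t$.

**Lemma 5.1.** *For every $x$ and every $t>0$, $S_t=\mathbb R^d$ almost surely.*

**Proof.** By Blumenthal's law, $\bigcap_{t>0}S_t$ is almost surely a fixed subspace. Suppose that some $\xi\ne0$ is orthogonal to it. The stopping time $\tau=\inf\{t:S_t\not\perp\xi\}$ is then almost surely positive.

For a smooth field $V$, put $Y_t^V=\xi\cdot J_t^{-1}V(X_t)$. The chain rule gives

$$dY^V_t=Y_t^{[b,V]}dt+\int_EY_{t-}^{\theta_z^*V-V}N(dz,dt).\tag{5.2}$$

Call $V$ *frozen* if $Y^V$ is almost surely constant on $[0,\tau)$. By (5.2) and the definition of $\tau$, the field $b$ is frozen.

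Let $V$ be frozen. Then $Y^V$ has no jump before $\tau$, and (5.2) gives $Y^{[b,V]}=0$ on $[0,\tau)$. Moreover, $Y^V$ has at most one jump in $(0,\tau]$. The compensation formula therefore gives

$$\mathbb E\int_0^\tau\mu\{z:Y_{t-}^{\theta_z^*V-V}\ne0\}\,dt\le1.\tag{5.3}$$

Under H3 a), the integrand is infinite for $V=b$, which is a contradiction.

Assume now H3 b), and let $U$ be a limit field. If $\|c(z,\cdot)-rU\|_{C_b^1}<\varepsilon|r|$ with $|r|<\varepsilon$, then

$$\theta_z^*V-V=r\big([U,V]+O(\varepsilon)\big)$$

locally uniformly. So the integrand in (5.3) is infinite whenever $Y_{t-}^{[U,V]}\ne0$. By right continuity, $Y^{[U,V]}=0$ on $[0,\tau)$.

Thus $[b,V]$ and $[U,V]$ are frozen, with value zero. By induction, $\xi$ is orthogonal at $x$ to all the brackets in H3 b), which is a contradiction. $\square$

### 5.3 Convergence in total variation

**Lemma 5.2.** *The scheme (4.3) satisfies $(T)$.*

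**Proof.** Let $x_k\to x$, $|\mathcal P_k|\to0$ and $T_k=T(\mathcal P_k)\to T>0$. Almost surely, no jump occurs at $T$ or at a grid point.

Fix $j\ge1$. Call a jump *selected* if it occurs before $T/2$ and $\bar c(z)>1/j$. For large $k$, the scheme retains every selected jump.

We condition on the unselected jumps, on the number $n$ of selected jumps, and on their marks $z_1,\dots,z_n$ listed in random order. The times $t=(t_1,\dots,t_n)$ of the selected jumps are then uniform on $Q=(0,T/2)^n$. Let $F_k(t)$ be the terminal value of the scheme, and let $F(t)=X_T(x)$. By (5.1), $F_k\to F$ boundedly and pointwise.

**Step 1 (one variable).** Fix all the times except $u=t_i$, and write $z=z_i$. In this step, the nodes, the trajectories $X,\overline X$ and the flows $\Phi,\overline\Phi$ are those of the configuration without this jump.

Suppose that $u$ lies between two consecutive nodes $a<a'$, and put $y=\overline X_a$. Then

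$$F_k(u)=H\circ g_{a'-u}\circ\theta_z\circ g_{u-a}(y),$$

where $H$ is the rest of the scheme, including a possible jump at $a'$. Hence

$$F_k'(u)=\nabla H\,\big(\nabla g_{a'-u}\,\nabla\theta_z\,b(y)-b(\theta_zg_{u-a}(y))\big),$$

each Jacobian being evaluated along the trajectory. These derivatives are uniformly bounded. If $u$ is not a jump time, (5.1) shows that they converge to

$$v(u)=-\nabla\Phi_{u,T}(\theta_zX_u)\,\nabla\theta_z(X_u)\,\Delta_z(X_u).$$

The function $F_k$ is continuous at the grid points. At a retained jump $(s,z')$ it has the discontinuity

$$\overline\Phi_{s,T_k}(\theta_z\theta_{z'}\overline X_{s-})-\overline\Phi_{s,T_k}(\theta_{z'}\theta_z\overline X_{s-}).$$

This is bounded by $C\bar c(z')$, and it converges as $k\to\infty$.

Since $\sum\bar c(z')<\infty$, dominated convergence shows that the measures $DF_k$ converge in total variation norm. Their limit is $v(u)du$ plus an atomic measure. This limit must be $DF$, because $F_k\to F$ in $L^1$.

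**Step 2 (all variables).** The bounds in Step 1 depend on the configuration only through $\Sigma$. So they are uniform in the fixed times. We integrate over these times and use the description of $BV$ functions by their restrictions to lines [AFP, Section 3.11]. We obtain $F_k\to F$ in the norm of $BV(Q)$.

In terms of the full configuration, the formula for $v$ reads

$$\nabla_{t_i}F=-J_TJ_{t_i-}^{-1}\Delta_{z_i}(X_{t_i-}).$$

Let $A_j$ be the event that these $n$ vectors span $\mathbb R^d$. We apply Lemma 3.1 conditionally and then use dominated convergence. This gives

$$\limsup_kd_{TV}(\delta_{x_k}\overline P_{\mathcal P_k},\delta_xP_T)\le2\,\mathbb P(A_j^c).$$

By Lemma 5.1, the right side tends to $0$ as $j\to\infty$. $\square$

## 6 Proof of Theorems 4.1 and 4.2

### 6.1 The flow: conditions $(F)$ and $(M)$

Under H1, the solution of (4.1) has a version which is smooth in $x$ [Ku, Section 3.4]. Its derivatives solve a triangular system of linear equations.

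The inverse Jacobian solves a linear equation with jump coefficient $-\nabla c(I+\nabla c)^{-1}$. The solution of this equation has a version which is continuous in $x$, so the Jacobian is almost surely invertible at every point. The coefficients of all these equations are bounded uniformly in $x$, by constants or by polynomials in the $\bar c_k$. The Burkholder and Gronwall inequalities then give $(F)$ for $\Phi=X_t$.

Let $L$ be the generator and put $a=\bar b/2$. For $q\ge2$, H1 and H2 give

$$L\langle x\rangle^q\le-q\bar b\langle x\rangle^q+C_q\langle x\rangle^{q-2}\le-qa\langle x\rangle^q+C_q'.$$

So $(\mathbb E|X_t(x)|^q)^{1/q}\le e^{-at}|x|+C_q''$. Invariant measures exist by the Krylov–Bogoliubov theorem, and Theorem 2.1 applies to $\Phi=X_t$. **This proves Theorem 4.1.**

Equation (4.2) is a case of (4.1), with the drift modified by a field in $C_b^\infty$. By Lemma 5.2 and Step 1 of the proof of Theorem 2.3, it is strong Feller. **This proves Theorem 4.2 i).**

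For the scheme, H2 gives $|g_h(x)|\le e^{-ah}|x|+Ch$ for $h\le\gamma_0$. Also $|\theta_z(x)|\le|x|+\bar c(z)$. Hence, at every grid point $t$,

$$|\overline X_t|\le e^{-at}|x|+C+\int_0^t\!\!\int_Ee^{-a(t-s)}\bar c(z)N(dz,ds).$$

All moments of the last term are bounded uniformly in $t$. So $(M)$ holds.

### 6.2 Euler: condition $A(1)$

Write $R_gf=g_\#f$. Take $\gamma_0$ so small that $\gamma_0\|\nabla b\|_\infty\le1/4$.

We apply formula (2.1) to deterministic maps. On $W_p^0$ and on $W_{p+1}^1$ it gives

$$\|R_{g_h}\|,\ \|R_{\varphi_h}\|\le e^{Ch},\qquad\|R_{\theta_z}\|\le1+\kappa(z),$$

where $\kappa=C\bar c(1+\bar c)^q$ for some $q$. In particular $\kappa\in L^1(\mu)$.

For a smooth family of diffeomorphisms $G_u$, we have

$$\partial_uR_{G_u}f=-\operatorname{div}\big((\partial_uG_u)\circ G_u^{-1}\;R_{G_u}f\big).$$

We apply this to the segment from $g_h$ to $\varphi_h$, using that $\varphi_h-g_h$ and its gradient are $O(h^2\langle x\rangle)$. We also apply it to the segment from $\mathrm{id}$ to $\theta_z$, when $\bar c(z)\le1/2$. This gives

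$$\|(R_{g_h}-R_{\varphi_h})f\|_{0,p}\le Ch^2\|f\|_{1,p+1},\qquad\|(R_{\theta_z}-I)f\|_{0,p}\le C\bar c(z)\|f\|_{1,p+1}.$$

Consider one step $[0,\gamma]$. Starting from the exact flow, we remove the discarded jumps one at a time. We then replace each remaining piece $\varphi_h$ by $g_h$. We obtain

$$\|R_{\overline\Phi_{0,\gamma}}f-R_{\Phi_{0,\gamma}}f\|_{0,p}\le C\|f\|_{1,p+1}\prod_{\text{jumps}}(1+\kappa(z))\,\Big(\gamma^2+\sum_{\text{discarded}}\bar c(z)\Big).$$

This is proved first for finitely many jumps. It extends to the general case by (5.1) and the lower semicontinuity of the norm.

By Mecke's formula, the expectation of the random factor on the right equals

$$e^{\gamma\int\kappa\,d\mu}\Big(\gamma^2+\gamma\int_{\{\bar c\le r(\gamma)\}}\bar c\,(1+\kappa)\,d\mu\Big),$$

which is at most $C\gamma^2$. So $A(1)$ holds. Condition $(T)$ is Lemma 5.2, and Theorem 2.3 now gives **Theorem 4.2 ii).** $\square$

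## 7 Application for fast random switching

Let $v^i$, $i\in I$, be at least two smooth vector fields, with $I$ finite. Suppose that their forward flows preserve a compact set $\mathcal M$. We may assume that the fields have compact support.

Let $Q$ be a rate matrix on $I$ with positive off-diagonal entries, and let $(I_t)$ be the Markov chain with rates $\lambda Q$. We consider the process $(X_t,I_t)$ on $\mathcal M\times I$ given by $\dot X_t=v^{I_t}(X_t)$.

Let $\varpi_Q$ be the stationary law of $Q$, and let $\bar\varphi_t$ be the flow of the averaged field $\sum_i\varpi_Q(i)v^i$. Put $K^Q=\bigcap_{t\ge0}\bar\varphi_t(\mathcal M)$.

**Theorem 7.1.** *Suppose that the Lie algebra generated by the $v^i$ spans $\mathbb R^d$ at every point of $K^Q$. For every $k$ there are $\Lambda<\infty$ and a neighbourhood $\mathcal O$ of $Q$ with the following property. If $\lambda\ge\Lambda$ and $Q'\in\mathcal O$, then every stationary distribution on $\mathcal M\times I$ for the rates $\lambda Q'$ has a density which, extended by zero, is of class $C^k$ on $\mathbb R^d\times I$.*

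In particular, the derivatives of order at most $k$ vanish on $\partial\mathcal M$, and the threshold is locally bounded in $Q$. This is the statement conjectured in [BT1, Section 2].

**Proof.** For a word $w=(i_1,\dots,i_\ell)$, let $\Psi^w(y,t)$ be the point reached from $y$ by following $v^{i_1},\dots,v^{i_\ell}$ for the times $t_1,\dots,t_\ell$.

**Step 1.** By Lemma 8.2 and compactness, we can cover $K^Q$ by the interiors of finitely many balls $B(y_a,\eta_a)$, with associated words $w_a$, having the following property. For every $y\in B(y_a,2\eta_a)$, the matrix $\nabla_t\Psi^{w_a}(y,t)$ has rank $d$ for almost every $t\in(0,\eta_a)^{|w_a|}$.

The compact sets $\bar\varphi_t(\mathcal M)$ decrease to $K^Q$. So we can fix $T$ such that these interiors cover $\bar\varphi_T(\mathcal M)$. Fix also $0<\delta<\min(1,\min_a\eta_a)$ such that the process moves by less than $\min_a\eta_a$ in time $\delta$.

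Let $P=\int_{T+1}^{T+2}P_t\,dt$. This is the kernel of the process observed at an independent uniform time. Its random maps satisfy $(F)$ and $(C_1)$, with bounds which do not depend on the rates. Put $s=k+d+1$, and choose $\varepsilon\in(0,1)$ with $c_{s,0}\,\varepsilon\le1/2$, where $c_{s,0}$ comes from Lemma 2.2.

**Step 2.** As $\lambda\to\infty$ and $Q'\to Q$, the probabilities of the following two events tend to $1$, uniformly in the starting point.

- The point $X_T$ lies in one of the balls $B(y_a,\eta_a)$. This follows from the law of large numbers for occupation times and Gronwall's lemma.
- During $[T,T+\delta]$, each word $w_a$ appears as a string of consecutive complete sojourns of the chain.

Choose $\Lambda$ and $\mathcal O$ so that both events occur with probability greater than $1-\varepsilon^2/2$.

Given the sequence of states and the earlier holding times, the holding times of an occurrence of $w_a$ have a density. By Step 1, on the two events the terminal position is almost surely a submersion as a function of the holding times. Indeed, the later flows are diffeomorphisms and preserve the rank.

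**Step 3.** Fix the rates. For each sequence of visited states, the holding times up to the observation time have a bounded density, which does not depend on the starting position.

Given a starting point $(x,i)$, choose finitely many sequences and compact sets of positive holding times on which the rank is $d$. They can be chosen with total probability at least $1-\varepsilon^2/2$. The rank remains $d$ for starting points near $x$.

For these starting points, the corresponding part of $P$ has a uniformly bounded density. This part is carried by $\operatorname{int}\mathcal M\times I$, since submersions are open maps. By compactness of $\mathcal M$, there is $L$ such that

$$P\big((x,i),(A\cup\partial\mathcal M)\times I\big)\le\varepsilon^2/2+L|A|,\qquad x\in\mathcal M.\tag{7.1}$$

So (2.3) holds. Lemma 2.2, with the remark following it, gives (2.6) with $p=0$ for functions supported in $\mathcal M\times I$.

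**Step 4.** Let $\pi$ be stationary. Let $Z$ be the union of $\partial\mathcal M$ and a null set carrying the singular part of $\pi$. The flows map $\operatorname{int}\mathcal M$ into itself and preserve absolute continuity. So the part of $\pi$ outside $Z\times I$ sends no mass to $Z\times I$.

By (7.1), $\pi(Z\times I)\le\varepsilon^2\pi(Z\times I)$, and hence $\pi(Z\times I)=0$. Thus $\pi$ is an $L^1$ limit of smooth probability densities supported in $\mathcal M\times I$.

Step 3 of the proof of Theorem 2.1 now shows that the derivatives of $\pi$ of order at most $s$ are finite measures. So $\pi\in W^{k+d,1}\subset C^k$. $\square$

## 8 Appendix

### 8.1 Analytic vector fields

**Lemma 8.1.** *Let $b,V_1,\dots,V_m$ be analytic and globally Lipschitz, with $b$ satisfying H2. Suppose that their Lie algebra spans $\mathbb R^d$ at every point. Then the same is true of the family $\mathcal V$ of brackets $[U_1,\dots,[U_n,b]\dots]$ with $n\ge1$ and $U_i\in\{b,V_1,\dots,V_m\}$.*

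**Proof.** Let $D(x)$ be the orthogonal complement of $\mathcal V(x)$, and take $\xi\in D(x)$. Let $\psi_t$ be the flow of one of the generators $U$. Put $\xi_t=\nabla\psi_t(x)^{-T}\xi$.

For $V\in\mathcal V\cup\{b\}$, the function $t\mapsto\xi_t\cdot V(\psi_t(x))$ is analytic. Its derivatives at $0$ are $\xi\cdot(\operatorname{ad}_U^kV)(x)$, which vanish for $k\ge1$. So this function is constant.

Thus the flows map the spaces $D(x)$ isomorphically onto one another, and they preserve $\xi\cdot b$. By Chow's theorem, they connect any two points. So $\dim D(x)$ is constant.

By H2, the field $b$ points inwards on a large sphere, so it has a zero by Brouwer's theorem. It follows that $\xi\cdot b(x)=0$ for all $x$ and all $\xi\in D(x)$.

Suppose that $\dim D>0$. Then $D$ is a vector bundle over $\mathbb R^d$, so it has a continuous section $\xi(x)$ which never vanishes. Since $\xi$ is orthogonal to $b$, the field $b+\varepsilon\xi$ has no zero. For small $\varepsilon$ it still points inwards on the large sphere. This contradicts Brouwer's theorem. $\square$

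### 8.2 The rank lemma

**Lemma 8.2.** *Suppose that the Lie algebra of the smooth fields $v^i$ spans $\mathbb R^d$ at $y_0$. Then there are $\eta>0$ and a word $w$, with no two consecutive letters equal, such that for every $y\in B(y_0,2\eta)$ the matrix $\nabla_t\Psi^w(y,t)$ has rank $d$ for almost every $t\in(0,\eta)^{|w|}$.*

**Proof.** At $y=y_0$, the $j$-th column of $(\nabla_y\Psi^w)^{-1}\nabla_t\Psi^w$ has the Taylor series

$$\big(e^{t_1\operatorname{ad}v^{i_1}}\cdots e^{t_{j-1}\operatorname{ad}v^{i_{j-1}}}v^{i_j}\big)(y_0).$$

Let $r(w)$ be the rank of these columns over the fraction field of $\mathbb R[[t]]$. Suppose that $r(w)<d$. Then some $\xi(t)\ne0$, with entries in $\mathbb R[[t]]$, annihilates all of them.

Put $T_w=e^{t_1\operatorname{ad}v^{i_1}}\cdots e^{t_\ell\operatorname{ad}v^{i_\ell}}$. As $V$ runs over the iterated brackets, the vectors $(T_wV)(y_0)$ span at $t=0$, and hence over the fraction field. So $\xi\cdot(T_wV)(y_0)\ne0$ for some $V=[v^{j_1},[\dots,[v^{j_{q-1}},v^{j_q}]\dots]]$.

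Append the letters $j_1,\dots,j_q$ to $w$, with new times $s_1,\dots,s_q$. In the last column, the coefficient of $s_1\cdots s_{q-1}$ is $(T_wV)(y_0)$. So $\xi$ does not annihilate this column, and the rank has increased.

After finitely many such operations, $r(w)=d$. Inserting letters cannot decrease the rank, as one sees by setting their times to zero. So we may assume that consecutive letters differ.

Some $d\times d$ minor $\mathcal D(y,t)$ now satisfies $\partial_t^\beta\mathcal D(y_0,0)\ne0$ for some $\beta$. This derivative does not vanish in a neighbourhood of $(y_0,0)$. All the derivatives of a smooth function vanish almost everywhere on its zero set. So, for $y$ near $y_0$, the zeros of $\mathcal D(y,\cdot)$ near $0$ form a null set. $\square$
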